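\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Lt}{\mathbb{L}^{\mathrm{trop}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
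\DeclareMathOperator{\im}{im}

\begin{document}

\title{The image of non-abelianization for toric vector bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suen showed that a spectral network with suitable flag data turns rank 1 local systems into toric vector bundles on a toric surface. We remove the assumption that such a network is given, and we determine how much of the moduli space the construction reaches. In every rank, a network exists if and only if the prescribed tropicalization is that of some bundle. The general member of an irreducible component of the moduli space is a non-abelianization if and only if the component is generically reduced, and finitely many explicit networks suffice. Non-abelianization produces every bundle in rank at most 2, every simple bundle in rank at most 3, and a dense open set of bundles in rank at most 4. All three bounds are sharp.
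\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_\Sigma$ be a smooth projective toric surface over $\C$ with dense torus $T$, and let $\Delta$ be a polygon dual to its fan. The equivariant Chern roots of a rank $r$ toric vector bundle on $X_\Sigma$ form a piecewise linear function on an $r$-fold branched cover of $\Sigma$ \cite{Pay09}. Such a function is called a \emph{tropical Lagrangian multi-section} \cite{Sue23}. We fix one, $\Lt$, and write $\M(X_\Sigma,\Lt)$ for the moduli stack of toric vector bundles with this tropicalization. If the stack is non-empty, $\Lt$ is said to be \emph{$B$-realizable}. As in \cite{Suen}, we assume throughout that the $r$ slopes over each ray are distinct.

Mirror symmetry suggests building these bundles from rank 1 local systems on branched covers. Suen \cite{Suen} did so with the \emph{spectral networks} of Gaiotto--Moore--Neitzke \cite{GMN}. His main theorem assumes that there is a spectral network $\W$ on $\Delta$, subordinate to a simply branched cover $L\to\Delta$, whose flag data are prescribed by the slopes of $\Lt$. It concludes that non-abelianization gives an injection
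\[
\Psi_\W:\M(L,GL_1)\longrightarrow\M(X_\Sigma,\Lt).
\]
The networks of \cite{Suen} come from Lagrangian multi-sections, which Oh and Suen \cite{OS} constructed for $r=2$ and in special cases of higher rank. Casals and Nho \cite{CN} later proved that exact Betti Lagrangians of any rank carry finite spectral networks, and they also built networks from Demazure weaves. In each case a Lagrangian or a weave is part of the input. For $r=2$ the image of $\Psi_\W$ is studied in \cite{Suen}, where it leads to a cluster structure on the moduli space, and a cluster structure is expected there for $r>2$ as well.

This leaves two questions. For which $\Lt$ does a network exist? Which bundles are non-abelianizations? Our main theorem assumes nothing about the rank or about the existence of a Lagrangian. All networks in this paper are finite and have no directed cycles.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:A}
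To every $\Lt$ one can attach an explicit finite set of spectral networks $\W_u$, with the flag data prescribed by $\Lt$, having the following properties.
\begin{enumerate}
\item The set is non-empty if and only if $\Lt$ is $B$-realizable. Hence a spectral network with these flag data exists if and only if $\Lt$ is $B$-realizable.
\item The maps $\Psi_{\W_u}$ are injective and have disjoint images. Once weighted nodes are added to the $\W_u$, every bundle in $\M(X_\Sigma,\Lt)$ is obtained, from a unique $u$ and a unique local system.
\item For an irreducible component $Z$ of $\M(X_\Sigma,\Lt)$ the following are equivalent:
\begin{enumerate}
\item $Z$ is generically reduced;
\item the image of one of the $\Psi_{\W_u}$ contains a dense open subset of $Z$;
\item for some spectral network $\W$, the image of $\Psi_\W$ meets $Z$ in a dense subset.
\end{enumerate}
\end{enumerate}
\end{theorem}

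A bundle is \emph{simple} if its equivariant endomorphisms are scalars, as is the case for stable bundles. Every component that contains a simple bundle satisfies the conditions in (3), and non-abelianization is a birational chart on it (Corollary \ref{cor:simple}). For individual bundles we have the following sufficient condition.

\begin{theorem}[see Theorem \ref{thm:opposite}]\label{thm:B}
If the Klyachko filtrations of $\E\in\M(X_\Sigma,\Lt)$ at some two rays are in general position, then $\E$ is a non-abelianization. In particular, if the order of the $r$ slopes is reversed across some cone, then every bundle in $\M(X_\Sigma,\Lt)$ is a non-abelianization.
\end{theorem}

One might hope that all bundles are non-abelianizations, or all simple bundles, or at least a dense open set of bundles. We find the rank at which each hope first fails.

\begin{theorem}[=Theorem \ref{thm:ranks}]\label{thm:C}
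Let $\Lt$ have rank $r$.
\begin{enumerate}
\item If $r\le2$, every bundle in $\M(X_\Sigma,\Lt)$ is a non-abelianization.
\item If $r\le3$, every simple bundle in $\M(X_\Sigma,\Lt)$ is a non-abelianization.
\item If $r\le4$, the non-abelianizations contain a dense open subset of $\M(X_\Sigma,\Lt)$.
\end{enumerate}
There are counterexamples to (1) in rank $3$, to (2) in rank $4$, and to (3) in rank $5$.
\end{theorem}

The last counterexample is a generically non-reduced component of a moduli space of toric vector bundles on a surface. In higher dimensions such pathologies go back to Payne \cite{Pay08} and N{\o}dland \cite{Nod}. The examples also show that the cluster structure expected in \cite{Suen} cannot exist without further hypotheses.

Our starting point is the description of the moduli space by closed chains of flags. Such spaces are familiar from Shende--Treumann--Zaslow \cite{STZ}. Their decomposition into products of tori and affine spaces is Deodhar's \cite{Deo,MR}, and we claim no novelty for it or for the resulting test for non-emptiness. Mellit \cite{Mel} attached a surface to each stratum and compared its intersection form with the symplectic form; see also \cite{CGGS,ACHLLW} for versions in terms of weaves and rulings. We realize each stratum by a spectral network, and we combine this with the action of the unipotent group and with deformation theory. The passage between local systems and frames follows Hollands--Neitzke \cite{HN}, and the proof of Theorem \ref{thm:B} adapts the opening of crossings in \cite{CGGS}.

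Our networks are combinatorial, as are those in the main theorem of \cite{Suen}. We do not claim that they are gradient flows of embedded Lagrangians. We also do not know whether every stable bundle of rank at least $4$ is a non-abelianization.

\subsection*{Organization}
Section \ref{sec:objects} describes the moduli space by flags. Sections \ref{sec:networks} and \ref{sec:nonab} treat arbitrary spectral networks and their non-abelianization maps. Theorem \ref{thm:A} is proved in Section \ref{sec:main}. Section \ref{sec:examples} contains the three counterexamples, and Section \ref{sec:apps} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

\section{Spectral networks via toric vector bundles}

Let $V=\C^r$ and $G=GL(V)$. Let $B$ be the upper triangular subgroup and $U$ its unipotent radical. We write $e_i$ for the standard basis, $e_{ij}$ for the matrix units, and $x_{(i,j)}(z)=1+ze_{ij}$. The simple transpositions in $S_r$ are $s_1,\dots,s_{r-1}$, and $w_0$ is the longest element.

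\subsection{Bundles and galleries}\label{sec:objects}

For a complete flag $F=(0=F^0\subset F^1\subset\dots\subset F^r=V)$, let $B(F)$ be its stabilizer, $\fb(F)$ the Lie algebra of $B(F)$, and $\fn(F)$ the nilradical. Under the trace form, $\fb(F)^\perp=\fn(F)$. The flags $gB$ and $gwB$ are in \emph{relative position} $w$. They are \emph{opposite} if $w=w_0$. A \emph{panel} of type $k$ is a projective line of flags that differ only in $F^k$. A \emph{frame} is a decomposition of $V$ into $r$ lines. It is \emph{adapted} to $F$ if some ordering of its lines gives $F$. Exactly one frame is adapted to two opposite flags.

For a sequence $\bw=(w_1,\dots,w_m)$ in $S_r$, let $Y(\bw)$ be the scheme of sequences of flags $(F_0,\dots,F_m)$ such that $F_m=F_0$ and each pair $(F_{t-1},F_t)$ is in relative position $w_t$.

Number the lifts of each ray in $\Lt$ by increasing slope. Each two-dimensional cone matches the lifts of its two rays, and so gives a permutation. Going once around the fan we obtain a sequence $\bw$. By Klyachko's classification \cite{Kly}, in the form given for families by Payne \cite[Theorem 3.9 and Remark 3.12]{Pay08},
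\[
\M(X_\Sigma,\Lt)=[Y(\bw)/G].
\]
The flags are the Klyachko filtrations, and equivariant morphisms are linear maps preserving all the flags. Every $\bw$ with $m\ge3$ occurs. To see this, take a smooth complete fan with $m$ rays, put the slopes $1,\dots,r$ over each ray, and extend linearly over the cones according to $\bw$.

If $\len(w_tw_{t+1})=\len(w_t)+\len(w_{t+1})$, we say that $F_t$ lies \emph{between} its neighbours. It is then determined by them, and replacing $w_t,w_{t+1}$ by their product does not change the scheme. After choosing reduced words, we may therefore work with
\[
Y=Y(s_{i_1},\dots,s_{i_\ell}).
\]
Its points $\E=(F_0,\dots,F_\ell)$ are called \emph{galleries}. We identify a gallery with its bundle, and components of $Y$ with components of the moduli stack. Put
\[
\fn(\E)=\bigcap_t\fn(F_t),\qquad \nu(\E)=\dim\fn(\E).
\]
Thus $\fn(\E)$ is the set of nilpotent elements of $\End_T(\E)=\bigcap_t\fb(F_t)$.

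\begin{lemma}\label{lem:local}
Fix $\E\in Y$ and let $R=\{(\beta_0,\dots,\beta_\ell)\in\prod_tB(F_t):\beta_0\cdots\beta_\ell=1\}$. The map
\begin{equation}\label{eq:chart}
G\times R\to Y,\qquad(g,\beta)\mapsto(g\beta_0\cdots\beta_{t-1}F_t)_t
\end{equation}
is smooth. Moreover:
\begin{enumerate}
\item $\dim T_\E Y=\ell+\nu(\E)$, and $Y$ is smooth at $\E$ if $\nu(\E)=0$.
\item Suppose that $\eta_t\in\fb(F_t)$ satisfy $\sum_t\eta_t=0$, and that $\tr(N\sum_{s<t}\eta_s\eta_t)\ne0$ for some $N\in\fn(\E)$. Then $Y$ is singular at $\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dropping the condition $F_\ell=F_0$ gives a smooth variety of dimension $\binom r2+\ell$. The group $B(F_{t-1})$ is transitive on the flags in position $s_{i_t}$ from $F_{t-1}$. So formula \eqref{eq:chart} defines a smooth map from $G\times\prod_{t<\ell}B(F_t)$ to this variety, of relative dimension $(\ell+1)\dim B-\ell$. The preimage of $Y$ is $G\times R$.

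The differential at $1$ of the product map $\prod_{t\le\ell}B(F_t)\to G$ has image $\sum_t\fb(F_t)=\fn(\E)^\perp$. This gives (1). If the tangent vector $(\eta_t)$ to $R$ extends to second order, then $\sum_{s<t}\eta_s\eta_t\in\sum_t\fb(F_t)$. This gives (2).
\end{proof}

\subsection{Spectral networks with flag data}\label{sec:networks}

Regard $\Delta$ as a disk whose boundary is divided by $m$ \emph{corners} into arcs $I_0,\dots,I_{m-1}$, and put $I_m=I_0$. A \emph{cover of type $\bw$} is an $r$-fold cover $\pi:L\to\Delta$, simply branched over finitely many interior points, with a numbering of the sheets over each arc. We require that the $k$-th sheet over $I_t$ continues the $w_t(k)$-th sheet over $I_{t-1}$. The surface $L$ may be disconnected.

\begin{definition}\label{def:network}
A \emph{spectral network of type $\bw$} consists of a cover of type $\bw$ and a finite directed graph embedded in $\Delta$, without directed cycles. Each edge, called a \emph{wall}, is labelled by an ordered pair $(i,j)$ of distinct sheets over it. The vertices are of the following kinds.
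\begin{itemize}
\item[(B)] Each branch point is a vertex from which three walls leave. They are labelled by the two sheets that meet there, and neighbouring walls have opposite labels.
\item[(J1)] Two walls $(i,j)$ and $(k,l)$ with $j\ne k$ and $l\ne i$ cross.
\item[(J2)] Two walls $(i,j)$ and $(j,k)$ with $i\ne k$ cross. A wall $(i,k)$ leaves between the two outgoing halves, and a wall $(i,k)$ may enter between the two incoming halves.
\item[(E)] A wall $(i,j)$ ends in the interior of a boundary arc on which $i$ precedes $j$.
\end{itemize}
Vertices of kinds (J1) and (J2) are \emph{joints}. A \emph{nodal} network may also have \emph{nodes}: interior vertices from which exactly two walls leave, with the same label. The components of the complement of the graph are called \emph{regions}.
\end{definition}

When $\bw$ comes from $\Lt$, take the arcs to be the edges of $\Delta$. Networks without nodes are then the finite, acyclic, non-degenerate networks of \cite{Suen,GMN}. Our label $(i,j)$ is written $ji$ in \cite{Suen}, and (E) is the slope condition that defines the flag data there. A wall ending at a vertex of $\Delta$ satisfies that condition on both adjacent edges, so it can be pushed onto one of them. The word ``network'' on its own will always mean a network without nodes.

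\subsection{Non-abelianization}\label{sec:nonab}

We use \emph{almost flat} local systems. These are rank 1 local systems on $L$ minus the ramification points, with holonomy $-1$ around each such point. They are equivalent to the twisted local systems of \cite{GMN,Suen}. Their isomorphism classes form a torsor under $H^1(L,\C^\times)$, which we denote by $\M(L,GL_1)$.

Let $\W$ be a nodal network and $\cL$ an almost flat local system. At each node with label $(i,j)$ choose a \emph{weight} in $\Hom(\cL_j,\cL_i)$, and write $c$ for the collection of weights. Cut $\pi_*\cL=\bigoplus_i\cL_i$ along the walls. Reglue it across a wall $w$ with label $(i,j)$ by $1+c_w$, where $c_w$ is a flat section of $\Hom(\cL_j,\cL_i)$. The $c_w$ are found by following the direction of the walls, so that no monodromy remains around any vertex.
\begin{itemize}
\item At a branch point they are non-zero and are uniquely determined by the identity
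\[
x_{(1,2)}(z)\,x_{(2,1)}(-z^{-1})\,x_{(1,2)}(z)=\begin{pmatrix}0&z\\-z^{-1}&0\end{pmatrix}.
\]
\item At a node they are given by the weight.
\item At a joint the two crossing walls keep their coefficients. In case (J2) the coefficient of the outgoing wall $(i,k)$ is then forced.
\end{itemize}

The result is a local system on the disk, whose space of flat sections we identify with $V$. Each region carries a frame $V=\bigoplus V_i$ indexed by the sheets. By (E), the numbered frames along $I_t$ all define the same flag $F_t$. We obtain a point of $Y(\bw)$, well defined up to $G$. This is the \emph{non-abelianization} $\Psi_\W(\cL,c)$, or $\Psi_\W(\cL)$ if there are no nodes. It is the bundle constructed in \cite{Suen}: restricting the transition matrices there to the identity of $T$ gives the regluing just described. For a network $\W$, the image of $\Psi_\W$ is an irreducible, $G$-invariant, constructible subset of $Y(\bw)$.

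We record four elementary facts.

\smallskip\noindent\emph{Frames.}
Suppose that we are given frames on the regions, inducing the flags of $\E$ on the arcs. Suppose also that crossing a wall $(i,j)$ only moves $V_j$ inside $V_i+V_j$. The lines then glue to a local system $\cL$, by projection along $V_i$, and they determine the $c_w$. Around a branch point the gluing maps compose to a map of determinant $1$ that exchanges two lines and fixes the others pointwise. So $\cL$ is almost flat. If crossing walls keep their coefficients at the joints, then $\E=\Psi_\W(\cL,c)$. This proviso will be automatic, since we only choose frames by hand away from joints.

\smallskip\noindent\emph{Tripods.}
Three distinct lines in a plane give such frames near a branch point. Put one of the three pairs of lines in each sector, and keep the other $r-2$ lines fixed. Each wall has label $(i,j)$, where $i$ is the sheet carrying the line common to its two sides.

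\smallskip\noindent\emph{Boundary holonomy.}
The restriction $\cL|_{\partial L}$ depends only on $\E$. On the $k$-th sheet over $I_t$ it is $F_t^k/F_t^{k-1}$. At a corner these lines are identified using any frame adapted to both flags, and the choice of frame does not matter.

\smallskip\noindent\emph{Endomorphisms.}
If there are no nodes, locally constant functions on $L$ act on $\E=\Psi_\W(\cL)$ by diagonalizable endomorphisms. Writing $h^i(L)$ for the Betti numbers of $L$, we get
\begin{equation}\label{eq:end}
\dim\End_T(\E)\ge h^0(L)+\nu(\E).
\end{equation}

The injectivity argument in \cite{Suen} proceeds by restriction to the toric boundary. We need injectivity in the presence of nodes, and we must control interior cycles of $L$, so we give an independent proof.

\begin{proposition}\label{prop:inj}
Let $\W$ be a nodal network. If $\Psi_\W(\cL,c)\cong\Psi_\W(\cL',c')$, then $\cL\cong\cL'$.
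\end{proposition}

\begin{proof}
On each region write the isomorphism as a matrix $\phi$ with entries $\phi_{pq}\in\Hom(\cL_q,\cL'_p)$. Crossing a wall $w$ with label $(k,l)$ replaces $\phi$ by $(1+c'_w)\phi(1-c_w)$. So $\phi_{pq}$ changes only if $p=k$ or $q=l$. The change is a combination of $\phi_{lq}$ (if $p=k$) and $\phi_{pk}$ (if $q=l$), together with $\phi_{lk}$ if both hold.

We claim that $\phi_{ji}=0$ on both sides of every wall $(i,j)$. This entry does not change across the wall itself. It vanishes at an endpoint, because $\phi$ preserves the flag. Since there are no directed cycles, it remains to pass the claim from the outgoing to the incoming walls at a joint. At a joint (J1), neither $\phi_{ji}$ nor $\phi_{lk}$ changes across any wall. At a joint (J2), the entry $\phi_{ki}$ does not change across any wall, so it is zero in all adjacent regions. The entries $\phi_{ji}$ and $\phi_{kj}$ change only by multiples of $\phi_{ki}$, so they vanish in all adjacent regions too. This proves the claim.

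Across a wall $(i,j)$ the diagonal entries change only by multiples of $\phi_{ji}$. They therefore form a flat section of $\Hom(\cL,\cL')$. This section is invertible on $\partial L$, which meets every component of $L$.
\end{proof}

The next lemma allows us to pass freely between $\bw$ and a word in the $s_i$.

\begin{lemma}\label{lem:fold}
Suppose that $\len(w_tw_{t+1})=\len(w_t)+\len(w_{t+1})$, and let $\bw'$ be obtained from $\bw$ by multiplying these two entries. Every nodal network of either type gives one of the other type with the same cover, the same nodes and the same non-abelianization map.
\end{lemma}

\begin{proof}
To pass from $\bw'$ to $\bw$, replace the corner by a short arc on which no wall ends.

For the converse, note that no pair of sheets changes order at both ends of $I_t$. So a label allowed on $I_t$ is allowed on $I_{t-1}$ or on $I_{t+1}$. Attach a half-disk to $\Delta$ along $I_t$, and prolong the walls ending on $I_t$ into it as a parallel band. Number the sheets as on $I_t$, and call $j-i>0$ the height of a label $(i,j)$. No two labels in the band are opposite, so any two adjacent walls can be exchanged at a joint. Each exchange creates at most one new wall, whose height exceeds that of both.

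Take the walls of least height one at a time. Move each to a side of the band on which its label is allowed, and set it aside. The remaining walls have greater height, and we repeat the process with them. After at most $r-1$ rounds the band is sorted. Divide the free boundary of the half-disk into extensions of $I_{t-1}$ and $I_{t+1}$, and let the walls end there. The old coefficients $c_w$ are unchanged, and so are the flags on $I_{t-1}$ and $I_{t+1}$.
\end{proof}

We also need the compatibility of non-abelianization with intersection pairings; compare \cite[Section 10]{GMN} and \cite{Mel}.

\begin{lemma}\label{lem:pairing}
Let $\E=\Psi_\W(\cL,c)$ for a nodal network $\W$. Suppose that $v,v'\in T_\E Y$ are induced by first order deformations of $(\cL,c)$ whose classes $\xi,\xi'\in H^1(L,\C)$ vanish on $\partial L$. Then the intersection number $\xi\cdot\xi'$ depends only on $v$ and $v'$, and not on the network or on the deformations.
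\end{lemma}

\begin{proof}
Represent $\xi$ by a closed $1$-form that vanishes near $\partial L$ and near the ramification points, and deform the connection of $\cL$ by $\epsilon\xi$. On a region $\Omega$, the flat identification of $\pi_*\cL$ with $V$ is then multiplied by $1+\epsilon f_\Omega$, for a smooth function $f_\Omega:\Omega\to\mathfrak{gl}(V)$. The form $df_\Omega$ is diagonal in the frame of $\Omega$, and its entries are the values of $\xi$ on the sheets.

Near a branch point the $f_\Omega$ are all equal to one constant. Near any other point $x$ of the graph, let $\mathfrak u_x\subset\mathfrak{gl}(V)$ be spanned by the spaces $\Hom(V_j,V_i)$ for the walls $(i,j)$ at $x$. It is a nilpotent algebra, and it is the same for all frames around $x$. The $f_\Omega$ extend smoothly to a neighbourhood of $x$, where they differ by $\mathfrak u_x$-valued functions.

Patch the $f_\Omega$ by a partition of unity to get $f:\Delta\to\mathfrak{gl}(V)$. Near $x$, the form $df$ is the diagonal form $\xi$ plus a $\mathfrak u_x$-valued form. Construct $f'$ from $\xi'$ in the same way. Since $\mathfrak u_x$ is trace-orthogonal to itself and to the diagonal matrices,
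\[
\int_\Delta\tr(df\wedge df')=\int_L\xi\wedge\xi'=\xi\cdot\xi'.
\]

Along $I_t$ the form $df$ takes values in $\fn(F_t)$, and $f$ modulo $\fb(F_t)$ is the component of $v$ at $F_t$. Let $\tilde f,\tilde f'$ come from other data inducing $v,v'$. Then $f-\tilde f$ and $f'-\tilde f'$ take values in $\fb(F_t)$ along $I_t$. By Stokes' theorem the two integrals differ by
\[
\int_{\partial\Delta}\tr\big((f-\tilde f)\,df'\big)-\tr\big(d\tilde f\,(f'-\tilde f')\big)=0.\qedhere
\]
\end{proof}

\subsection{Main construction}\label{sec:main}

We first recall Deodhar's decomposition \cite{Deo,MR}, in the terminology of \cite{Mel}. A \emph{walk} is a sequence $u=(u_0,\dots,u_\ell)$ in $S_r$ with $u_0=u_\ell=1$, in which each step $t$ is of one of three kinds:
\begin{itemize}
\item \emph{up}: $u_{t-1}s_{i_t}$ is longer than $u_{t-1}$, and $u_t=u_{t-1}s_{i_t}$;
\item \emph{down}: $u_{t-1}s_{i_t}$ is shorter than $u_{t-1}$, and $u_t=u_{t-1}s_{i_t}$;
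\item \emph{stay}: $u_{t-1}s_{i_t}$ is shorter than $u_{t-1}$, and $u_t=u_{t-1}$.
\end{itemize}
Let $a$ be the number of stay steps and $b$ the number of up steps, so that $\ell=a+2b$. We view $u_t$ as the list $u_t(1),\dots,u_t(r)$. Let $\gamma_t=(i,j)$, with $i<j$, consist of the entries in positions $i_t$ and $i_t+1$ of $u_{t-1}$.

Let $Y_u\subset Y$ be the locus where $(F_0,F_t)$ is in relative position $u_t$ for all $t$. The galleries in $Y_u$ with $F_0=B$ are given by
\begin{equation}\label{eq:coords}
F_t=g_tu_tB,\qquad g_0=1,\qquad g_t=g_{t-1}x_{\gamma_t}(z_t),
\end{equation}
where $z_t\in\C$ at up steps, $z_t\in\C^\times$ at stay steps, and $z_t=0$ at down steps.

This follows by induction on $t$. Let $u'$ be the longer and $u''$ the shorter of $u_{t-1}$ and $u_{t-1}s_{i_t}$. The panel of type $i_t$ through $F_{t-1}$ consists of $g_{t-1}u''B$ and the flags $g_{t-1}x_{\gamma_t}(z)u'B$ with $z\in\C$. The flag $F_t$ is any member of this panel other than $F_{t-1}$. It follows also that $Y$ is the disjoint union of the $Y_u$. Each $Y_u$ is smooth and irreducible, with
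\begin{equation}\label{eq:dim}
\dim Y_u=\tbinom r2+a+b.
\end{equation}

We now attach a network to $u$. Draw $\Delta$ as a rectangle with all $\ell$ corners on the bottom side, so that the other three sides belong to $I_0$. Take $r$ copies of $\Delta$. For each stay step $t$, with $\gamma_t=(i,j)$, cut the copies $i$ and $j$ along a short vertical slit rising from the $t$-th corner, and glue them crosswise. Call the resulting cover $L_u$, and order the copies over $I_t$ according to $u_t$. This is a cover of type $(s_{i_1},\dots,s_{i_\ell})$, and $\chi(L_u)=r-a$. Draw the following walls.
\begin{itemize}
\item At a stay step, a wall $(i,j)$ runs from the branch point straight up to the top side. Two short walls $(j,i)$ run down on either side of the slit, to $I_{t-1}$ and to $I_t$.
\item At an up step, place a node just to the left of the $t$-th corner. Its two walls have label $\gamma_t=(i,j)$. They run straight up to the top side and straight down to $I_{t-1}$.
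\end{itemize}

The walls are disjoint. Condition (E) holds because $i$ precedes $j$ on $I_0$, because $j$ precedes $i$ on both sides of a stay step, and because $i$ precedes $j$ just before an up step. We obtain a nodal network $\widehat\W_u$. Erasing the nodes and their walls gives a network $\W_u$. By Lemma \ref{lem:fold} we may regard both as networks on the polygon $\Delta$, with the flag data prescribed by $\Lt$.

\begin{proposition}\label{prop:strata}
The image of $\Psi_{\widehat\W_u}$ is $Y_u$. The image of $\Psi_{\W_u}$ consists of the $G$-translates of the galleries \eqref{eq:coords} with $z_t=0$ at all up steps.
\end{proposition}

\begin{proof}
Given a gallery \eqref{eq:coords}, put the frame spanned by $g_te_1,\dots,g_te_r$ on the vertical strip following step $t$. Across the vertical wall of step $t$, the $j$-th basis vector changes by $z_t$ times the $i$-th. At a stay step the three lines spanned by $g_{t-1}e_i$, $g_{t-1}e_j$ and $g_te_j$ are distinct, and they give the frames of a tripod. The flag induced on $I_t$ is $g_tu_tB$. So the gallery is a non-abelianization whose weights are, up to sign, the $z_t$ at the up steps. The weights and the local system depend algebraically on the $z_t$.

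Conversely, given a non-abelianization, choose a basis along the frame of the leftmost strip and transport it to the right. The vertical wall of step $t$ multiplies the basis by some $x_{\gamma_t}(z_t)$, and $z_t\ne0$ if the wall comes from a branch point. So the gallery has the form \eqref{eq:coords}. Finally, setting all weights to zero is the same as erasing the nodes.
\end{proof}

\begin{theorem}\label{thm:main}
The networks $\W_u$, where $u$ runs over all walks, have the properties listed in Theorem \ref{thm:A}. If a component $Z$ is not generically reduced, then its very general member is not a non-abelianization along any spectral network.
\end{theorem}

\begin{proof}
A network produces a bundle. A bundle lies in some $Y_u$, which produces the network $\W_u$. This proves (1). Part (2) follows from Propositions \ref{prop:inj} and \ref{prop:strata}.

Let $Z$ be a component of $Y$, and let $Y_u$ be the stratum that is dense in it. For $\E\in Y_u$, Lemma \ref{lem:local} and \eqref{eq:dim} give
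\begin{equation}\label{eq:delta}
\delta(\E):=\dim T_\E Y-\dim Z=b+\nu(\E)-\tbinom r2\ \ge0.
\end{equation}
The component is generically reduced if and only if $\delta=0$ at its general point.

\smallskip
(a)$\Rightarrow$(b). The group $U$ acts on the galleries \eqref{eq:coords}. We first check that it fixes the coordinates $z_t$ at the stay steps. Suppose that $h\in U$ carries the gallery with coordinates $z$ to the one with coordinates $z'$. Put $h_t=(g'_t)^{-1}hg_t$, which lies in $U\cap u_tBu_t^{-1}$. At a stay step with $\gamma_t=(i,j)$, the $(i,j)$ entries of $h_{t-1}$ and $h_t$ vanish, because $j$ precedes $i$ in $u_{t-1}=u_t$. On the other hand $h_t=x_{\gamma_t}(-z'_t)h_{t-1}x_{\gamma_t}(z_t)$, so these entries differ by $z_t-z'_t$. Hence $z_t=z'_t$.

The $U$-orbit of $\E$ thus lies in the affine space $\C^b$ on which only the up coordinates vary. The stabilizer of $\E$ is $1+\fn(\E)$, so the orbit has dimension $b-\delta(\E)$. Orbits of unipotent groups on affine varieties are closed \cite{Ros}. If $\delta(\E)=0$, the orbit is therefore all of $\C^b$ and contains the origin. By Proposition \ref{prop:strata}, $\E$ is in the image of $\Psi_{\W_u}$.

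\smallskip
(b)$\Rightarrow$(c) is clear.

\smallskip
(c)$\Rightarrow$(a). Let $L$ be the cover of $\W$. The image of $\Psi_\W$ is irreducible, so its closure is $Z$. Let $\E=\Psi_\W(\cL)$ with $\cL$ general. By \eqref{eq:end},
\[
\dim Z\le h^1(L)+r^2-h^0(L)-\nu(\E)=r^2-\chi(L)-\nu(\E).
\]
By \eqref{eq:dim} we also have $\dim Z=\binom{r+1}2-\chi(L_u)+b$. Comparing the two gives
\begin{equation}\label{eq:chi}
\delta(\E)\le\chi(L_u)-\chi(L).
\end{equation}

A neighbourhood of $\cL$ is mapped into $Y_u$. By Proposition \ref{prop:strata}, the same family of bundles is the non-abelianization of a holomorphic family of data on $\widehat\W_u$. Differentiating the resulting map of local systems at $\cL$ gives a linear map
\[
\theta:H^1(L,\C)\to H^1(L_u,\C).
\]
It commutes with restriction to $\partial L=\partial L_u$, since boundary holonomy depends only on the bundle. The images of the two restriction maps have codimensions $h^0(L)$ and $h^0(L_u)$. Hence $h^0(L)\ge h^0(L_u)$.

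The kernel of each restriction map has dimension twice the total genus of the surface, and it carries a non-degenerate intersection form. By Lemma \ref{lem:pairing}, $\theta$ preserves these forms, so it is injective on the kernel. Hence the total genus of $L$ is at most that of $L_u$. The two surfaces have the same boundary, so $\chi(L)\ge\chi(L_u)$. Now \eqref{eq:chi} gives $\delta(\E)=0$.

The last assertion holds because there are only countably many networks up to isotopy.
\end{proof}

\begin{corollary}\label{cor:simple}
If $Z$ contains a simple bundle, then for a unique walk $u$ the map $\Psi_{\W_u}$ is birational from $\M(L_u,GL_1)$ to the moduli space of simple bundles in $Z$. The surface $L_u$ is connected, and $h^1(L_u)=\ell-r^2+1$.
\end{corollary}

\begin{proof}
The general member of $Z$ is simple, so it has $\nu=0$ and is a smooth point of $Y$. By Theorem \ref{thm:main}, exactly one $\Psi_{\W_u}$ is dominant onto $Z$. It is injective, hence birational. By \eqref{eq:end}, $L_u$ is connected. By \eqref{eq:delta}, $b=\binom r2$, so $\chi(L_u)=r-(\ell-2b)=r^2-\ell$.
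\end{proof}

For $r=2$ this recovers the count $h^1(L)=\ell-3$ of \cite{OS,Suen}.

\section{Examples and applications}

\subsection{Examples}\label{sec:examples}

We specify each example by its word $(i_1,\dots,i_\ell)$. As noted in Section \ref{sec:objects}, the word comes from a tropical Lagrangian multi-section on a smooth toric surface with $\ell$ rays.

\begin{example}[Rank 3: a bundle that is not a non-abelianization]\label{ex:3}
Take the word $(1,1,2,2,1,1,2,2)$. A gallery has the form
\[
(l_0,H_0),\ (l_1,H_0),\ (l_2,H_0),\ (l_2,H_1),\ (l_2,H_2),\ (l_3,H_2),\ (l_0,H_2),\ (l_0,H_3),\ (l_0,H_0).
\]
The lines $l_0$ and $l_2$ both lie in $H_0\cap H_2$. So $Y$ is the union of the two proper closed subsets $\{l_0=l_2\}$ and $\{H_0=H_2\}$. Any cover of this type has three boundary circles. On the first subset, the holonomy of the circle through the first sheet over $I_0$ is $1$. On the second subset, the same holds for the third sheet.

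Let $\E$ have $l_0=l_2$, $H_0=H_2$, $l_1\ne l_3$ and $H_1\ne H_3$. An endomorphism of $\E$ is scalar on $H_0$ and on $V/l_0$, so it is a scalar plus a nilpotent. If $\E=\Psi_\W(\cL)$, then $L$ is connected by \eqref{eq:end}. No boundary holonomy is then constant on $\M(L,GL_1)$. But the image of $\Psi_\W$ is irreducible, so it lies in one of the two closed subsets. This is a contradiction.
\end{example}

\begin{example}[Rank 4: a simple bundle that is not a non-abelianization]\label{ex:4}
Take the word $(2,2,1,3)$ repeated five times. For $j\in\mathbb Z/5$, the $j$-th block of a gallery is
\[
(l_j,P_j,H_j),\ (l_j,Q_j,H_j),\ (l_j,P_{j+1},H_j),\ (l_{j+1},P_{j+1},H_j).
\]
Let $D\subset Y$ be the irreducible closed subset on which all the $P_j$ are equal to one plane $P$. We show that a very general point of $D$ is simple and is not a non-abelianization.

Let $S$ be the moduli space of five points on $\mathbb P^1$ in which cyclically consecutive points are distinct. It is the complement of an anticanonical pentagon of lines in the quintic del Pezzo surface $\ol M_{0,5}$. So it has a nowhere vanishing $2$-form $\omega$ with logarithmic poles at infinity. The lines $l_j\subset P$ and $H_j/P\subset V/P$ define a surjection $D\to S\times S$. On $D$ consider the map of vector bundles
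\[
\kappa:\bigoplus_j\Hom(P/l_j,H_j/P)\longrightarrow\Hom(P,V/P),
\]
of ranks $5$ and $4$. Its cokernel is dual to the space of maps $N:V/P\to P$ with $N(H_j/P)\subset l_j$ for all $j$. Such an $N$ cannot have rank $1$, since each of the conditions $H_j/P=\ker N$ and $l_j=\im N$ holds for at most two values of $j$. Hence $\kappa$ fails to be surjective exactly over the diagonal of $S\times S$.

An endomorphism of a point of $D$ is scalar on $P$ and on $V/P$. If the two scalars agree, it differs from a scalar by a map $N$ as above. If they differ, it has an eigenspace $P'$ complementary to $P$, and $Q_j=l_j+(P'\cap H_j)$. The five planes $Q_j$ depend on five parameters, while $P'$ depends on four. So the general point of $D$ is simple.

Suppose that the image of some $\Psi_\W$ meets $D$ in a dense subset. Then $L$ is connected, by \eqref{eq:end}, and it has two boundary circles. Put $\TT=\M(L,GL_1)$. After trivializing the family at a base point, we may view $\Psi_\W$ as a morphism $\TT\to Y$.

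Let $\tau:\TT\to\C^\times$ be the holonomy of the circle through the first two sheets over $I_0$. Its level sets are translates of a subtorus of codimension $1$. On any family of galleries in which the $P_j$ coincide, including first order families, this holonomy is a fixed sign. Indeed, transport along the boundary preserves $l_j\otimes(P/l_j)=\det P$ up to sign. So $\Psi_\W^{-1}(D)$ lies in one level set $\TT_0$. It dominates $S\times S$, so $\dim\TT\ge5$. Near a simple bundle, $Y$ has dimension $20$ and the $G$-orbits have dimension $15$. So $\dim\TT\le5$ by Proposition \ref{prop:inj}. It follows that the whole four-dimensional torus $\TT_0$ maps into $D$. We get a dominant morphism $f=(f_1,f_2):\TT_0\to S\times S$.

Logarithmic forms pull back to logarithmic forms \cite[Section 3.2]{Del}, and on a torus these are translation invariant. So $f_1^*\omega$ and $f_2^*\omega$ are invariant. Their product is non-zero, hence nowhere zero, and so $f$ is \'etale. The kernels of $df_1$ and $df_2$ are the kernels of these two forms, so they are complementary invariant distributions. Passing to the universal cover of $\TT_0$, we see that $f(\TT_0)=f_1(\TT_0)\times f_2(\TT_0)$. Both factors are dense open subsets of $S$, so the image meets the diagonal. Thus the degeneracy locus of $\kappa$ on $\TT_0$ is non-empty and has codimension $2$.

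Finally, let $\partial$ be an invariant vector field on $\TT$ with $\partial\tau\ne0$. Along $\TT_0$, the differences
\[
y_j=\partial P_{j+1}-\partial P_j\in\Hom(P/l_j,H_j/P)
\]
form a section of $\ker\kappa$. This section vanishes nowhere, since at a zero $\tau$ would be constant to first order. So $\kappa$ factors through a map between two bundles of rank $4$. Its degeneracy locus is then the zero set of a determinant, which cannot be non-empty of codimension $2$.

This contradiction shows that no $\Psi_\W$ meets $D$ in a dense subset. There are countably many networks, and the assertion follows.
\end{example}

\begin{example}[Rank 5: a generically non-reduced component]\label{ex:5}
Take the word
\[
(2,4,3,2,2,1,1,3,2,4,3,3,4,2,1,3,2,2,1,3,2,2,1,3)
\]
of length $24$. We describe flags by ordered bases, writing $i$ for $e_i$ and $\ol{ij}$ for $e_i+e_j$. Let $\E$ be the gallery with $F_0=F_{24}=(1,2,3,4,5)$ and
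\[
\begin{array}{lll}
F_1=(1,3,2,4,5),&F_9=(1,\ol{23},2,5,4),&F_{17}=(2,4,1,3,5),\\
F_2=(1,3,2,5,4),&F_{10}=(1,\ol{23},2,\ol{45},4),&F_{18}=F_{16},\\
F_3=(1,3,5,2,4),&F_{11}=(1,\ol{23},\ol{45},2,4),&F_{19}=(\ol{12},1,4,3,5),\\
F_4=(1,5,3,2,4),&F_{12}=F_{10},&F_{20}=(\ol{12},1,\ol{34},3,5),\\
F_5=F_3,&F_{13}=(1,\ol{23},2,4,5),&F_{21}=(\ol{12},\ol{34},1,3,5),\\
F_6=(3,1,5,2,4),&F_{14}=F_0,&F_{22}=F_{20},\\
F_7=F_3,&F_{15}=(2,1,3,4,5),&F_{23}=(1,2,\ol{34},3,5).\\
F_8=F_2,&F_{16}=(2,1,4,3,5),&
\end{array}
\]
Its walk $u$ is read off by replacing each $\ol{ij}$ with $j$. The stay steps are $9,10,19,20$. So $a=4$, $b=10$ and $\dim Y_u=24$.

In every $u_t$ the entry $1$ precedes $5$, and $e_{15}$ commutes with $U$. By \eqref{eq:coords}, $\nu\ge1$ on all of $Y_u$. The tangent space of $Y$ therefore has dimension at least $25$ at every point of $Y_u$.

Let $A\in\fn(\E)$, a strictly upper triangular matrix. The flags $F_1,F_2,F_3,F_4,F_6$ force
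\[
A_{23}=A_{45}=A_{25}=A_{35}=A_{13}=0.
\]
The flags $F_{15},F_{16},F_{17}$ force $A_{12}=A_{34}=A_{14}=0$, and then $F_{11}$ forces $A_{24}=0$. Thus $\fn(\E)=\C e_{15}$ and $\dim T_\E Y=25$.

Now put
\[
\begin{array}{lll}
\eta_3=e_{32}-e_{52},&\eta_6=-e_{31},&\eta_{17}=e_{43}-e_{41},\\
\eta_4=e_{53},&\eta_{11}=e_{42}-e_{43}+e_{52}-e_{53},&\eta_{21}=e_{31}-e_{32}+e_{41}-e_{42},
\end{array}
\]
and $\eta_t=0$ for all other $t$. Then $\eta_t\in\fb(F_t)$ and $\sum_t\eta_t=0$. The only contributions to the $(5,1)$ entry of $\sum_{s<t}\eta_s\eta_t$ come from $\eta_4\eta_6$, $\eta_4\eta_{21}$ and $\eta_{11}\eta_{21}$. They are $-1$, $1$ and $-1$. Hence
\[
\tr\Big(e_{15}\sum_{s<t}\eta_s\eta_t\Big)=-1.
\]
By Lemma \ref{lem:local}, $Y$ is singular at $\E$, so its dimension at $\E$ is at most $24$. Therefore the closure of $Y_u$ is a component, and this component is generically non-reduced. By Theorem \ref{thm:main}, its very general member is not a non-abelianization.
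\end{example}

\begin{remark}
A cluster $\mathcal X$-variety is irreducible and reduced. Examples \ref{ex:3} and \ref{ex:5} thus show that the final expectation of \cite{Suen} fails for general $B$-realizable $\Lt$. Cluster structures are known for braid varieties \cite{CGGLSS}, which correspond to words that contain a reduced word for $w_0$ as a consecutive block.
\end{remark}

\subsection{Applications}\label{sec:apps}

Our first application contains Theorem \ref{thm:B}, since the Klyachko flags are among the flags of the gallery.

\begin{theorem}\label{thm:opposite}
A gallery that contains two opposite flags is a non-abelianization.
\end{theorem}

\begin{proof}
Call a cyclic sequence of flags \emph{good} if it is a non-abelianization along some network of its type. We use three rules.
\begin{enumerate}
\item[(i)] A sequence is good if one frame is adapted to all its flags. Take the trivial cover and no walls.
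\item[(ii)] Inserting or deleting a flag that lies between its neighbours preserves goodness. This is Lemma \ref{lem:fold}.
\item[(iii)] Let $F,F',F''$ be consecutive flags that are three distinct members of one panel. If the sequence without $F'$ is good, then so is the original sequence.
\end{enumerate}

To prove (iii), consider the frame at the corner between $F$ and $F''$. Two of its lines, $l$ and $l''$, come in opposite orders in these flags, and $F'$ corresponds to a third line $l'\subset l+l''$. Attach a half-disk at this corner and place in it the tripod of $l,l',l''$. Let the sector with the pair $\{l,l''\}$ face the old disk. Let the walls that preserve $l,l',l''$ end on the arcs of $F,F',F''$, respectively. This gives the required network and frames.

Next consider a cyclic sequence $(F^-,F_0,F_1,\dots,F_m=F^-)$ in which $F^-$ is opposite to $F_0$, and each pair $(F_{t-1},F_t)$ is in position some $s_i$. We claim that it is good. Let $A$ be the frame adapted to $F^-$ and $F_0$. By (i) we may assume that there is a first flag $F_t$ to which $A$ is not adapted. We use induction on $m$, and for fixed $m$ on $t$.

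Suppose that $t>1$. Let $F_1^-$ be the flag of $A$ opposite to $F_1$. By (ii), insert $F_1^-$ between $F^-$ and $F_0$. Then delete $F_0$, which lies between $F_1^-$ and $F_1$. The new sequence $(F_1^-,F_1,\dots,F_m,F_1^-)$ has the same form, with the same $A$ and $m$ and with smaller $t$.

Suppose that $t=1$. Let $F'\ne F_0$ be the other flag of $A$ in the panel containing $F_0$ and $F_1$. Insert $F'$ between $F^-$ and $F_0$. The flags $F',F_0,F_1$ are distinct, so by (iii) we may delete $F_0$. Now $F_1$ is opposite to $F^-$ and $F'$ lies between them, so we may delete $F'$. The new sequence has the same form with smaller $m$. This proves the claim.

Finally, two opposite flags cut a gallery into two parts. Close up each part by a single corner of type $w_0$. Both resulting sequences are good, by the claim. In both, the frame at the new corner is the unique frame adapted to the two opposite flags. Take the boundary connected sum of the two disks at these corners, and match the sheets by the lines of this frame. The union of the two networks, with their frames, exhibits the gallery as a non-abelianization.
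\end{proof}

Our second application concerns small ranks. Let $\E$ be a general point of a component $Z$, written as in \eqref{eq:coords}. Then the stratum $Y_u$ contains a neighbourhood of $\E$ in $Y$. For each up step $t$, define a linear form on $\fn(F_0)$ by
\[
\lambda_t(A)=\text{the $\gamma_t$-entry of }g_t^{-1}Ag_t.
\]
If $\gamma_t=(i,j)$, then $\lambda_t$ involves only the entries $A_{pq}$ with $i\le p<q\le j$.

Suppose that $A\in\fn(F_0)\cap\fn(F_{t-1})$. At an up step, $A\in\fn(F_t)$ if and only if $\lambda_t(A)=0$. At the other steps, $A$ is nilpotent and preserves two flags of the panel, so it preserves all of them. Hence $\fn(\E)$ is the common kernel of the $\lambda_t$. By \eqref{eq:delta}, $\delta(\E)$ is the dimension of the space of linear relations among the $\lambda_t$.

We call a subspace $K$ of dimension $k$, with $0<k<r$, \emph{shallow} if $F_t^{k-1}\subset K\subset F_t^{k+1}$ for all $t$.

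\begin{lemma}\label{lem:shallow}
Assume that all components in ranks less than $r$ are generically reduced. Let $K=F_0^k$ with $0<k<r$.
\begin{enumerate}
\item The $\lambda_t$ for which $\gamma_t=(i,j)$ has $j\le k$ are linearly independent. So are those with $i>k$.
\item If $K$ is shallow, then $\delta(\E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After repetitions are deleted, the flags $F_t\cap K$ form a gallery $\E'$ in $K$. It lies in a stratum $Y'_{u'}$ of a gallery scheme $Y'$ of rank $k$. Its steps, coordinates and linear forms are those of $\E$ with $j\le k$. In particular $\E'$ is a general point of $Y'_{u'}$. It is enough to show that $Y'_{u'}$ contains a neighbourhood of $\E'$, for then $\delta(\E')=0$ by assumption.

By Lemma \ref{lem:local}, every nearby gallery in $K$ is given, up to $GL(K)$, by elements $\beta'_t\in B(F_t\cap K)$ close to $1$ whose product is $1$. The frame spanned by the $g_te_i$ is adapted to $F_t$ and splits $K$. Use it to extend $\beta'_t$ by the identity to an element $\beta_t\in B(F_t)$. The product of the $\beta_t$ lies in $1+\Hom(V/K,K)\subset B(F_0)$, so we can correct $\beta_\ell$ to make the product $1$. This lifts the given gallery to one close to $\E$. The lift lies in $Y_u$, so the given gallery lies in $Y'_{u'}$. The argument for $V/K$ is the same.

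(2) Call an up step \emph{mixed} if $\gamma_t=(i,j)$ with $i\le k<j$. Since $K$ is shallow, the mixed up steps are exactly the steps with $F_{t-1}^k=K\ne F_t^k$. For such a step, the restriction of $\lambda_t$ to $\Hom(V/K,K)$ is $A\mapsto\tr(Ay_t)$, where $y_t$ spans the line
\[
\Hom(K/F_t^{k-1},F_t^{k+1}/K)\subset\Hom(K,V/K).
\]
The other $\lambda_t$ vanish on $\Hom(V/K,K)$. They are independent by (1), as the two families there involve disjoint sets of entries. So if $\delta(\E)>0$, there is a non-trivial relation $\sum\mu_ty_t=0$ over the mixed up steps.

Choose a complement $K'$ of $K$, and regard $y_t$ as an endomorphism of $V$ that maps $K$ to $K'$ and kills $K'$. All products $y_sy_t$ vanish, and $1+\epsilon\mu_ty_t$ preserves the panel of step $t$. Hence, for small $\epsilon$, the flags
\[
F_s(\epsilon)=\Big(1+\epsilon\sum_{t\le s}\mu_ty_t\Big)F_s
\]
form a gallery of the same type, with $F_\ell(\epsilon)=F_0$. Let $t$ be the first step with $\mu_t\ne0$, and let $s>t$ be the next index with $F_s^k=K$. For $\epsilon\ne0$ we have $F_s(\epsilon)^k=(1+\epsilon\mu_ty_t)K\ne F_0^k$. So the deformed gallery is not in $Y_u$, which is a contradiction.
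\end{proof}

\begin{proposition}\label{prop:reduced}
For $r\le4$, every component of $\M(X_\Sigma,\Lt)$ is generically reduced.
\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=1$ is trivial, and for $r=2$ the line $F_0^1$ is shallow. Let $r=3$ or $4$, and let $\E$ be a general point of a component. We may rotate the word and interchange commuting letters, since these operations change neither $Y$ nor $\delta(\E)$.

It is enough to find any shallow subspace $K$. If $K=F_t^k$ for some $t$, rotate the word and apply Lemma \ref{lem:shallow}(2). If not, then $F_t^{k-1}=F_t^k\cap K$ and $F_t^{k+1}=F_t^k+K$ for all $t$. No step can then change $F^{k-1}$ or $F^{k+1}$. At least one of these constant subspaces is proper and non-zero, and the lemma applies to it.

If $\fn(\E)=0$, we are done by Lemma \ref{lem:local}. Otherwise, taking a power of a non-zero element gives $0\ne N\in\fn(\E)$ with $N^2=0$. If $r=3$, then $\im N$ is shallow. If $r=4$ and $N$ has rank $2$, then $\ker N=\im N$ is shallow.

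Suppose finally that $r=4$ and that $N$ has rank $1$, with image $l$ and kernel $H$. Every flag of $\E$ satisfies $l\subset F^k\subset H$ for some $k$. If no flag has $F^3=H$, then $l$ is shallow. If no flag has $F^1=l$, then $H$ is shallow.

In the remaining case, take a shortest segment of the gallery that runs from a flag with $F^1=l$ to a flag with $F^3=H$. If it has positive length, its first step has type $1$ and its last step has type $3$. Its interior flags satisfy $F^2=F^1+l$, so it has no step of type $2$. Performing its steps of type $3$ first produces a flag with both $F^1=l$ and $F^3=H$. We take this flag as $F_0$. Then $N$ is a multiple of $e_{14}$, so $1$ precedes $4$ in every $u_t$. In particular no up step has $\gamma_t=(1,4)$.

Suppose that some up step has $\gamma_t=(2,3)$, so that $\lambda_t=A_{23}$. Apply Lemma \ref{lem:shallow}(1) with $k=3$ and with $k=1$. It shows that this step is the only one with $\gamma_t=(2,3)$. It also shows that, modulo $A_{23}$, the remaining forms fall into an independent family in the span of $A_{12},A_{13}$ and an independent family in the span of $A_{24},A_{34}$. So all the $\lambda_t$ are independent, and $\delta(\E)=0$.

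If there is no such step, then $2$ precedes $3$ in every $u_t$. Hence $u_t(1)\in\{1,2\}$ and $u_t(4)\in\{3,4\}$ for all $t$. This says that $F_0^2$ is shallow.
\end{proof}

\begin{theorem}\label{thm:ranks}
Non-abelianization along spectral networks produces every bundle in $\M(X_\Sigma,\Lt)$ if $r\le2$, every simple bundle if $r\le3$, and a dense open subset if $r\le4$. These statements fail for some $\Lt$ of rank $3$, $4$ and $5$, respectively.
\end{theorem}

\begin{proof}
Let $r\le2$. If $\ell=0$, the empty network produces the only bundle. Otherwise $F_0$ and $F_1$ are opposite, and Theorem \ref{thm:opposite} applies.

Let $r=3$ and let $\E$ be simple. The flags of $\E$ are the edges of a connected subgraph of the incidence graph of points and lines in $\mathbb P^2$. Suppose that this subgraph contains no non-backtracking path with four edges. Then it is a tree of diameter at most $3$, so some edge $(l,H)$ meets all the others. A map with image $l$ and kernel $H$ is then a non-zero element of $\fn(\E)$, which contradicts simplicity. So such a path exists. Its first and last edges are opposite flags, and Theorem \ref{thm:opposite} applies.

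The statement for $r\le4$ follows from Proposition \ref{prop:reduced} and Theorem \ref{thm:main}. The counterexamples are Examples \ref{ex:3}, \ref{ex:4} and \ref{ex:5}.
\end{proof}

\begin{thebibliography}{CGGLSS}

\bibitem[ACHLLW]{ACHLLW}
J.~Asplund, O.~Capovilla-Searle, J.~Hughes, C.~Leverson, W.~Li and A.~Wu, \emph{Decompositions of augmentation varieties via weaves and rulings}, arXiv:2508.20226.

\bibitem[CGGLSS]{CGGLSS}
R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, arXiv:2207.11607.

\bibitem[CGGS]{CGGS}
R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental, \emph{Algebraic weaves and braid varieties}, arXiv:2012.06931.

\bibitem[CN]{CN}
R.~Casals and Y.~J. Nho, \emph{Spectral networks and Betti Lagrangians}, arXiv:2504.08144.

\bibitem[Del71]{Del}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

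\bibitem[Deo85]{Deo}
V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[GMN13]{GMN}
D.~Gaiotto, G.~W. Moore and A.~Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e \textbf{14} (2013), 1643--1731.

\bibitem[HN16]{HN}
L.~Hollands and A.~Neitzke, \emph{Spectral networks and Fenchel--Nielsen coordinates}, Lett. Math. Phys. \textbf{106} (2016), 811--877.

\bibitem[Kly90]{Kly}
A.~A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem[MR04]{MR}
R.~J. Marsh and K.~Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory \textbf{8} (2004), 212--242.

\bibitem[Mel]{Mel}
A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[N{\o}d]{Nod}
B.~I.~U. N{\o}dland, \emph{Murphy's law for toric vector bundles on smooth projective toric varieties}, arXiv:2002.00609.

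\bibitem[OS24]{OS}
Y.-G. Oh and Y.-H. Suen, \emph{Lagrangian multi-sections and their toric equivariant mirror}, Adv. Math. \textbf{441} (2024), Paper No. 109545.

\bibitem[Pay08]{Pay08}
S.~Payne, \emph{Moduli of toric vector bundles}, Compos. Math. \textbf{144} (2008), 1199--1213.

\bibitem[Pay09]{Pay09}
S.~Payne, \emph{Toric vector bundles, branched covers of fans, and the resolution property}, J. Algebraic Geom. \textbf{18} (2009), 1--36.

\bibitem[Ros61]{Ros}
M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961), 211--223.

\bibitem[STZ17]{STZ}
V.~Shende, D.~Treumann and E.~Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. \textbf{207} (2017), 1031--1133.

\bibitem[Sue23]{Sue23}
Y.-H. Suen, \emph{Tropical Lagrangian multisections and toric vector bundles}, Pacific J. Math. \textbf{325} (2023), 299--330.

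\bibitem[Sue]{Suen}
Y.-H. Suen, \emph{Toric vector bundles, non-abelianization, and spectral networks}, arXiv:2310.16539.

\end{thebibliography}

\end{document}
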